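\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}

\title[Observability of periodic waves by lattice translations]
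{Uniform boundary observability for periodic waves:\\
a short proof by lattice translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL_\eps=-\diver(A(x/\eps)\nabla)$ have symmetric, elliptic, Lipschitz
and periodic coefficients. Geng, Wang, and Wang proved two-sided boundary
observability for the Dirichlet wave equation, uniformly in $\eps$, for data
with eigenvalues at most $\delta\eps^{-1}$. Huang and Zhuge enlarged the range
to $\delta\eps^{-4/3}$. We give a short, self-contained proof by the
multiplier method, with derivatives replaced by differences along the period
lattice. It uses no correctors, homogenized operator, unique continuation, or
spectral packets. The same proof covers eigenvalues up to $\eps^{-\alpha}$ for
every $\alpha<2$, in bounded $C^2$ domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a bounded $C^2$ domain in $\R^d$, $d\geq2$. This paper concerns
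the operator
\[
 \cL_\eps=-\diver\big(A(x/\eps)\nabla\big),\qquad 0<\eps<1,
\]
with Dirichlet boundary conditions. The matrix $A$ is real, symmetric and
$\Z^d$-periodic, and there are constants $\kappa\in(0,1)$ and $M>0$ such that
\begin{equation}\label{eq:ellipticity}
 \kappa|\xi|^2\leq A(y)\xi\cdot\xi\leq\kappa^{-1}|\xi|^2,
 \qquad |A(y)-A(z)|\leq M|y-z|,\qquad \xi,y,z\in\R^d.
\end{equation}
Write $\cA_{\eps,N}$ for the complex span of the eigenfunctions of $\cL_\eps$
with eigenvalue at most $N$. A solution of
\begin{equation}\label{eq:wave}
 \begin{cases}
  \pa_t^2u+\cL_\eps u=0&\text{in }\Om\times(0,T),\\
  u=0&\text{on }\pa\Om\times(0,T),\\
  (u,\pa_tu)|_{t=0}\in\cA_{\eps,N}\times\cA_{\eps,N}
 \end{cases}
\end{equation}
has the time-independent energy
\[
 \cE(u)=\int_\Om\big(A(x/\eps)\nabla u\cdot\overline{\nabla u}
                      +|\pa_tu|^2\big)\dd x.
\]
The problem is to recover $\cE(u)$ from $\nabla u|_{\pa\Om}$, with constants
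independent of $\eps$ and with $N$ as large as possible.

For fixed smooth coefficients, boundary observability is classical
\cite{Lions,BLR}. Avellaneda, Bardos, and Rauch \cite{ABR} showed that
uniformity in $\eps$ can fail if no cutoff is imposed. For a string with
periodic density the threshold is $N\simeq\eps^{-2}$; see Castro \cite{Castro}
and Castro and Zuazua \cite{CZ}. Lebeau \cite{Lebeau} treated oscillating
densities in higher dimensions.

For $\cL_\eps$, Kenig, Lin, and Shen \cite{KLS} obtained two-sided boundary
bounds for single eigenfunctions with eigenvalue at most $\delta\eps^{-1}$.
Lin and Shen \cite{LS,LSerr} proved uniform observability for
$N\lesssim T^{-1}\eps^{-1/2}$ and asked about the range $N\lesssim\eps^{-1}$.
Geng, Wang, and Wang \cite[Theorem~1.1]{GWW} answered this question for
$N\leq\delta\eps^{-1}$ in $C^3$ domains. Their proof estimates spectral
packets by means of Dirichlet correctors, the packet bounds of \cite{KLS}, a
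Cauchy estimate obtained from compactness and unique continuation, and a
decomposition into good and bad boundary patches. It then returns to waves
through Miller's criterion \cite{Miller}. Independently, Huang and Zhuge
\cite{HZ} reached $N\leq\delta\eps^{-4/3}$ in $C^{2,1}$ domains. They follow a
similar route, and add a second-order expansion and a commutator estimate for
$\cL_\eps$-harmonic extensions.

None of these tools is needed. We prove the following theorem by integration
by parts, using periodicity only through the fact that $\cL_\eps$ commutes
with translations by $\eps\Z^d$.

\begin{theorem}\label{thm:main}
Let $\Om$ and $A$ be as above, and let $1\leq\alpha<2$. There are positive
constants $\eps_0,T_0,c,C$, depending only on $d,\kappa,M,\Om$, and $\alpha$,
such that for
\begin{equation}\label{eq:range}
 0<\eps<\eps_0,\qquad 0<N\leq\eps^{-\alpha},\qquad T\geq T_0,
\end{equation}
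every solution of \eqref{eq:wave} satisfies
\begin{equation}\label{eq:obs}
 c\,\cE(u)\leq\frac1T\int_0^T\!\int_{\pa\Om}|\nabla u|^2\dd\sigma\dd t
 \leq C\,\cE(u).
\end{equation}
\end{theorem}

\begin{remark}
The case $\alpha=1$ is \cite[Theorem~1.1]{GWW}, with $\delta=1$ and with $C^2$
in place of $C^3$. The case $\alpha=4/3$ contains \cite[Theorem~1.1]{HZ}. The
only price of $\alpha>1$ is the iteration of one inequality,
\eqref{eq:recursion} below.
\end{remark}

\begin{remark}
The argument makes no use of the maximum principle. It applies without change
to symmetric systems that satisfy \eqref{eq:ellipticity} for all matrices
$\xi$.
\end{remark}

\begin{remark}
Our constants deteriorate as $\alpha\to2$. We do not prove the conjectured
endpoint $N\leq\delta\eps^{-2}$, and we do not consider observation from part
of the boundary.
\end{remark}

As in \cite{LS,GWW}, duality turns \eqref{eq:obs} into a control result. Let
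$P_{\eps,N}$ be the spectral projection onto $\cA_{\eps,N}$, extended to
$H^{-1}(\Om)$.

\begin{corollary}\label{cor:control}
Assume \eqref{eq:range}, and let $(v_0,v_1)\in L^2(\Om)\times H^{-1}(\Om)$.
There is $g\in L^2(\pa\Om\times(0,T))$ for which the transposition solution of
\[
 \pa_t^2v+\cL_\eps v=0,\qquad v|_{\pa\Om}=g,\qquad
 (v,\pa_tv)|_{t=0}=(v_0,v_1)
\]
satisfies $P_{\eps,N}v(T)=P_{\eps,N}\pa_tv(T)=0$. The least norm of such a $g$
is comparable, uniformly in $\eps,N,T$, to
$T^{-1/2}(\norm[L^2]{P_{\eps,N}v_0}+\norm[H^{-1}]{P_{\eps,N}v_1})$.
\end{corollary}

The proof of Theorem~\ref{thm:main} has two steps. In both, $u$ is extended by
zero and the equation is tested against translates of $u$. First we choose
$k\in\Z^d$ pointing out of $\Om$ near a boundary point. There $u(x+\eps k)$
vanishes in a boundary layer of width comparable to $\eps$, so it is a test
function that produces no boundary term. This shows that the layer carries, on
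average in time, at most a fraction $C\eps$ of the energy. Rellich's identity
at scale $\eps$ then gives the upper bound in \eqref{eq:obs}. For the lower
bound we use a lattice version of the classical multiplier
$x\cdot\nabla u+\frac{d-1}2u$ (see \cite{Lions}). It never differentiates the
coefficients, and its boundary values are controlled by the first step.

Each of these devices has a precedent. Kenig and Shen \cite{KS1,KS2} replaced
a derivative by a difference over one period to prove Rellich estimates for
periodic elliptic equations, and used the ordinary Rellich identity below the
period scale. One-sided translations at a Dirichlet boundary are the basis of
Savar\'e's version \cite{Savare} of Nirenberg's difference quotient method.
The operator $\Lambda$ of Section~\ref{sec:obs} is the discrete generator of
dilations familiar from Mourre theory \cite{BS}, and similar multipliers were
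used for semidiscrete waves by Infante and Zuazua \cite{IZ}. Our contribution
is to adapt and combine them for \eqref{eq:wave}.

Section~\ref{sec:inputs} fixes notation and records some elementary facts.
Section~\ref{sec:layer} contains the layer estimate and the upper bound.
Section~\ref{sec:obs} proves the lower bound and the corollary.

\section{Elementary inputs and low-frequency waves}\label{sec:inputs}

From now on $N\leq\eps^{-\alpha}$, $T\geq1$, and $\eps$ is small. The
constants $C$, those implicit in $O(\cdot)$, and the threshold for $\eps$
depend only on $d,\kappa,M,\Om,\alpha$. We put $a(x)=A(x/\eps)$. Functions on
$\Om$ are extended by zero. Unlabeled integrals are over $\R^d$, and
$\norm{\cdot}$ is the norm of $L^2(\R^d)$. We often use the inequality
\begin{equation}\label{eq:translate}
 \norm{f(\cdot+z)-f}\leq|z|\,\norm{\nabla f},\qquad f\in H^1(\R^d).
\end{equation}

Two textbook facts are taken for granted. First, since $a$ is Lipschitz and
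$\Om$ is $C^2$, the eigenfunctions of $\cL_\eps$ belong to $H^2(\Om)$
\cite[Theorem~8.12]{GT}. We need no bound on their $H^2$ norms. Second, let
$n$ be the outward unit normal, and let $\rho$ be the signed distance to
$\pa\Om$, positive in $\Om$. Then $\rho$ is $1$-Lipschitz, it is $C^2$ near
$\pa\Om$, and $\nabla\rho=-n$ on $\pa\Om$. For some $r_0>0$, the map
$(x,s)\mapsto x+sn(x)$ is a diffeomorphism from $\pa\Om\times(-r_0,r_0)$ onto
$\{|\rho|<r_0\}$, with Jacobian between $1/2$ and $2$, and
$\rho(x+sn(x))=-s$; see \cite[Section~14.6]{GT}. We write
$\Om_r=\{0<\rho<r\}$.

Both sides of \eqref{eq:obs} split into the contributions of the real and
imaginary parts of $u$, and these parts again solve \eqref{eq:wave}. So we
consider only real solutions of \eqref{eq:wave}, which we call \emph{waves}.
A wave is a finite sum of eigenfunctions with coefficients smooth in $t$. If
$u$ is a wave, then so is $u_t$. Poincar\'e's inequality and the eigenfunction
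expansion give, at all times,
\begin{equation}\label{eq:basic}
 \norm{u}^2+\norm{\nabla u}^2+\norm{u_t}^2\leq C\cE(u),
 \qquad \cE(u_t)\leq N\cE(u).
\end{equation}
With $\pa_\nu u=n\cdot a\nabla u$, Green's formula reads
\begin{equation}\label{eq:green}
 \int\big(u_{tt}\varphi+a\nabla u\cdot\nabla\varphi\big)\dd x
 =\int_{\pa\Om}\varphi\,\pa_\nu u\dd\sigma,\qquad\varphi\in H^1(\R^d).
\end{equation}

\begin{lemma}\label{lem:collar}
If $f\in H^1_0(\Om)$, $0<r<r_0$, and $|z|\leq r$, then
\[
 \int_{\Om_r}|f|^2\dd x\leq Cr^2\int_{\Om_r}|\nabla f|^2\dd x,
 \qquad
 \int_{\pa\Om}|f(x+z)|^2\dd\sigma(x)\leq Cr\int_{\Om_r}|\nabla f|^2\dd x.
\]
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty(\Om)$. The first inequality follows by
integrating along inward normals. For the second, let $x\in\pa\Om$ and
$0<s\leq r$. Then $\rho(x+z+sn(x))\leq r-s$. In particular
$f(x+z+rn(x))=0$, so
\[
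 |f(x+z)|^2\leq r\int_0^r|\nabla f(x+z+sn(x))|^2\dd s.
\]
The points on the right lie in $\{\rho<r\}$. Integrate over $x\in\pa\Om$ and
change variables.
\end{proof}

\section{An upper bound for the boundary-layer energy}\label{sec:layer}

The following proposition is the main estimate of the paper.

\begin{proposition}\label{prop:layer}
Every wave $u$ satisfies
\[
 \int_0^T\!\int_{\Om_{d\eps}}|\nabla u|^2\dd x\dd t\leq C\eps T\cE(u).
\]
\end{proposition}

\begin{proof}
Let $m$ be the least integer with $m(2-\alpha)\geq1$, so that
$(\eps^2N)^m\leq\eps$. If $\alpha=1$, then $m=1$.

\smallskip
\noindent\emph{Step 1: an outward translation.}
Given $x_0\in\pa\Om$, choose $k\in\Z^d$ with $k\cdot n(x_0)>d$. Then choose
$r>0$ with $k\cdot\nabla\rho\leq-d$ on $B(x_0,3r)$. Finitely many of the balls
$B(x_0,r)$, depending only on $\Om$, cover $\Om_{d\eps}$ for all small $\eps$.
It therefore suffices to bound the integral over $\Om_{d\eps}\cap B(x_0,r)$.
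Fix $\theta\in C_c^\infty(B(x_0,2r))$ equal to $1$ on $B(x_0,r)$, and set
\[
 \tau f(x)=f(x+\eps k),\qquad Q=\tau-I.
\]
Once $m\eps|k|\leq r$, we have $\rho(x+l\eps k)\leq\rho(x)-d\eps$ for
$x\in B(x_0,2r)$ and $1\leq l\leq m$. Hence
\begin{equation}\label{eq:vanish}
 \tau^lu=0\quad\text{in }B(x_0,2r)\cap\{\rho<d\eps\},\qquad 1\leq l\leq m.
\end{equation}

\smallskip
\noindent\emph{Step 2: testing against translates.}
Consider the symmetric bilinear form
\[
 b(v,w)=\int_0^T\!\int\theta^2\big(a\nabla v\cdot\nabla w-v_tw_t\big)\dd x\dd t.
\]
Let $0\leq i\leq j\leq m$ and $l=j-i$. The substitution $x\mapsto x-i\eps k$
leaves $a$ unchanged and changes $\theta^2$ by $O(\eps)$. Thus
\[
 b(\tau^iu,\tau^ju)=b(u,\tau^lu)+O(\eps T\cE(u)).
\]
The function $\varphi=\theta^2\tau^lu$ vanishes on $\pa\Om$, by
\eqref{eq:vanish} if $l\geq1$ and by the boundary condition if $l=0$. Insert
it in \eqref{eq:green} and integrate by parts in time to get
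\[
 b(u,\tau^lu)=-\Big[\int\theta^2u_t\,\tau^lu\dd x\Big]_0^T
   -\int_0^T\!\int\big(a\nabla u\cdot\nabla(\theta^2)\big)\,\tau^lu\dd x\dd t.
\]
No derivative of $\tau^lu$ appears on the right, and
$\norm{\tau^lu-u}\leq C\eps\cE(u)^{1/2}$ by \eqref{eq:translate}. Subtracting
the same identity with $l=0$, and recalling that $T\geq1$, we conclude that
\begin{equation}\label{eq:correlation}
 b(\tau^iu,\tau^ju)=b(u,u)+O(\eps T\cE(u)).
\end{equation}
By symmetry this holds for all $0\leq i,j\leq m$.

\smallskip
\noindent\emph{Step 3: taking differences.}
For $1\leq p\leq m$, the operator $Q^p$ is a linear combination of
$I,\tau,\dots,\tau^p$ whose coefficients sum to zero. So the term $b(u,u)$ in
\eqref{eq:correlation} cancels, and $b(Q^pu,Q^pu)=O(\eps T\cE(u))$. Writing
$X_p(u)=\int_0^T\norm{\theta\nabla Q^pu}^2\dd t$, we obtain
\[
 \kappa X_p(u)\leq C\eps T\cE(u)+\int_0^T\norm{\theta Q^pu_t}^2\dd t.
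\]
Since $\theta Qf=Q(\theta f)-(Q\theta)\tau f$, inequality \eqref{eq:translate}
gives $\norm{\theta Qf}\leq C\eps(\norm{\theta\nabla f}+\norm f)$. With
$f=Q^{p-1}u_t$, this yields
\begin{equation}\label{eq:recursion}
 X_p(u)\leq C\eps T\cE(u)+C\eps^2X_{p-1}(u_t),\qquad 1\leq p\leq m,
\end{equation}
for every wave $u$. Now $X_0(u)\leq CT\cE(u)$ for every wave,
$\cE(u_t)\leq N\cE(u)$, and $\eps^2N\leq1$. Applying \eqref{eq:recursion}
$m$ times therefore gives
\[
 X_m(u)\leq C\big(\eps+(\eps^2N)^m\big)T\cE(u)\leq C\eps T\cE(u).
\]
By \eqref{eq:vanish}, $\theta\nabla Q^mu=(-1)^m\nabla u$ in
$\Om_{d\eps}\cap B(x_0,r)$. This completes the proof.
\end{proof}

The layer estimate controls the boundary values of $\nabla u$ and of the
translates of $u$.

\begin{corollary}\label{cor:traces}
For every wave $u$ and every $z$ with $|z|\leq d\eps$,
\begin{align}
 \int_0^T\!\int_{\pa\Om}|u(x+z,t)|^2\dd\sigma\dd t
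   &\leq C\eps^2T\cE(u),\label{eq:shifted}\\
 \int_0^T\!\int_{\pa\Om}|\nabla u|^2\dd\sigma\dd t
   &\leq CT\cE(u).\label{eq:upper}
\end{align}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:collar} with $r=d\eps$ and Proposition~\ref{prop:layer} give
\eqref{eq:shifted}. For \eqref{eq:upper}, define $h=-(1-\rho/\eps)\nabla\rho$
in $\Om_\eps$ and $h=0$ in the rest of $\Om$. Then $h=n$ on $\pa\Om$,
$|h|\leq1$, and $|\nabla h|+|\nabla a|\leq C/\eps$. The Rellich field
\[
 V=2(h\cdot\nabla u)\,a\nabla u-(a\nabla u\cdot\nabla u)\,h\in W^{1,1}(\Om)
\]
satisfies, with summation over repeated indices,
\[
 \diver V=2(h\cdot\nabla u)u_{tt}+2a_{ij}\,\pa_ih_l\,\pa_ju\,\pa_lu
          -\diver(a_{ij}h)\,\pa_iu\,\pa_ju.
\]
On $\pa\Om$ the vector $\nabla u$ is normal, so
$V\cdot n=a\nabla u\cdot\nabla u$. The divergence theorem and
Lemma~\ref{lem:collar} give
\[
 \int_{\pa\Om}|\nabla u|^2\dd\sigma
 \leq C\int_{\Om_\eps}\big(\eps^{-1}|\nabla u|^2+\eps|u_{tt}|^2\big)\dd x
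 \leq C\int_{\Om_\eps}\big(\eps^{-1}|\nabla u|^2+\eps^3|\nabla u_{tt}|^2\big)\dd x.
\]
Integrate in time, and apply Proposition~\ref{prop:layer} to the waves $u$ and
$u_{tt}$. Since $\cE(u_{tt})\leq N^2\cE(u)$, the result is at most
$C(1+\eps^4N^2)T\cE(u)\leq CT\cE(u)$.
\end{proof}

\section{From the boundary layer to wave observability}\label{sec:obs}

For compactly supported $f\in L^2(\R^d)$, define the central differences and
the Steklov average
\[
 D_jf(x)=\frac{f(x+\eps e_j)-f(x-\eps e_j)}{2\eps},\qquad
 Sf(x)=\frac1{(2\eps)^d}\int_{[-\eps,\eps]^d}f(x+z)\dd z.
\]
Put $Df=(D_1f,\dots,D_df)$ and
\[
 \Lambda f=\frac12\sum_{j=1}^d\big(x_jD_jf+D_j(x_jf)\big).
\]
Each $D_j$ is skew-symmetric in $L^2(\R^d)$ and, by periodicity, commutes with
multiplication by $a$. The operator $\Lambda$ inherits both properties. Also
$\norm{\eps D_jf}\leq\norm f$, and for $f\in H^1(\R^d)$ we have
$\norm{D_jf}\leq\norm{\nabla f}$ and
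\begin{equation}\label{eq:commutator}
 \nabla\Lambda f=\Lambda\nabla f+Df.
\end{equation}

The multiplier in the next lemma formally tends to
$x\cdot\nabla u+\frac{d-1}2u$ as $\eps\to0$.

\begin{lemma}\label{lem:identity}
Let $u$ be a wave and let $\varphi=\Lambda u-Su+\frac12u$. Then
\begin{equation}\label{eq:identity}
 \frac12\cE(u)=\int_{\pa\Om}\varphi\,\pa_\nu u\dd\sigma
  -\frac{\mathrm d}{\mathrm dt}\int u_t\varphi\dd x
  +\int u_t(u_t-Su_t)\dd x
  +\int a\nabla u\cdot(\nabla Su-Du)\dd x.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda$ is skew-symmetric and commutes with the symmetric matrix $a$,
\[
 \int u_t\,\Lambda u_t\dd x=0,\qquad
 \int a\nabla u\cdot\Lambda\nabla u\dd x=0.
\]
Together with \eqref{eq:commutator}, this gives
\begin{align*}
 \int u_{tt}\varphi\dd x
  &=\frac{\mathrm d}{\mathrm dt}\int u_t\varphi\dd x
     +\frac12\int u_t^2\dd x-\int u_t(u_t-Su_t)\dd x,\\
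 \int a\nabla u\cdot\nabla\varphi\dd x
  &=\frac12\int a\nabla u\cdot\nabla u\dd x
     -\int a\nabla u\cdot(\nabla Su-Du)\dd x.
\end{align*}
Add the two lines and use \eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is \eqref{eq:upper}. For the lower bound, normalize $\cE(u)=1$
and set
\[
 G=\Big(\frac1T\int_0^T\!\int_{\pa\Om}|\nabla u|^2\dd\sigma\dd t\Big)^{1/2},
 \qquad \eta=\eps^{1-\alpha/2}.
\]
Then $G\leq C$, $\eps\leq\eta<1$, and $\eps\sqrt N\leq\eta$. We average
\eqref{eq:identity} over $(0,T)$ and estimate the four terms on its right side
in order.

\smallskip
\noindent\emph{The first term.}
We have
\[
 \Lambda u(x)=\frac1{2\eps}\sum_{j=1}^d
  \Big(\big(x_j+\tfrac\eps2\big)u(x+\eps e_j)
       -\big(x_j-\tfrac\eps2\big)u(x-\eps e_j)\Big),
\]
and $Su$ is an average of translates $u(\cdot+z)$ with $|z|\leq d\eps$. Hence
\eqref{eq:shifted} gives $\int_0^T\int_{\pa\Om}\varphi^2\dd\sigma\dd t\leq CT$.
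The first term contributes at most $CG$.

\smallskip
\noindent\emph{The second and third terms.}
Since $\norm\varphi\leq C(\norm u+\norm{\nabla u})\leq C$, the second term
contributes at most $C/T$. By \eqref{eq:translate} and \eqref{eq:basic},
\[
 \norm{u_t-Su_t}\leq C\eps\norm{\nabla u_t}\leq C\eps\sqrt N\leq C\eta,
\]
so the third term contributes at most $C\eta$.

\smallskip
\noindent\emph{The fourth term.}
The function $\pa_jSu$ is the average of $D_ju(\cdot+z)$ over the slice
$\{z\in[-\eps,\eps]^d:z_j=0\}$. So \eqref{eq:translate} gives
$\norm{\pa_jSu-D_ju}\leq C\eps\norm{\nabla D_ju}$. For each fixed $j$, the
properties of $D_j$ and \eqref{eq:green} show that
\[
 \kappa\eps^2\norm{\nabla D_ju}^2
 \leq-\eps^2\int a\nabla u\cdot\nabla D_j^2u\dd x
 =\int u_{tt}\,\eps^2D_j^2u\dd x
   -\int_{\pa\Om}\eps^2D_j^2u\,\pa_\nu u\dd\sigma.
\]
The volume integral on the right is at most
$\norm{u_{tt}}\,\eps\norm{\nabla u}\leq C\eta$. On $\pa\Om$ we have
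\[
 \eps^2D_j^2u(x)=\tfrac14\big(u(x+2\eps e_j)+u(x-2\eps e_j)\big).
\]
As $d\geq2$, estimate \eqref{eq:shifted} applies, and the time average of the
boundary integral is at most $C\eps G\leq C\eta$ in absolute value. Thus
$T^{-1}\int_0^T\norm{\nabla Su-Du}^2\dd t\leq C\eta$, and the fourth term
contributes at most $C\eta^{1/2}$.

\smallskip
Altogether,
\[
 \frac12\leq CG+\frac CT+C\eta^{1/2}.
\]
Choose $T_0\geq1$ large and $\eps_0$ small, so that each of the last two terms
is at most $1/8$ under \eqref{eq:range}. Then $G\geq1/(4C)$, which is the
lower bound in \eqref{eq:obs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:control}]
This is the Hilbert uniqueness method \cite{Lions}. We may assume that the
data are real and that $\cA_{\eps,N}\neq\{0\}$. By the definition of a
transposition solution, every wave $u$ satisfies
\[
 \big[\langle v_t,u\rangle-\langle v,u_t\rangle\big]_0^T
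 =-\int_0^T\!\int_{\pa\Om}g\,\pa_\nu u\dd\sigma\dd t.
\]
The state of $u$ at time $T$ is an arbitrary real element of
$\cA_{\eps,N}\times\cA_{\eps,N}$. So the terminal condition holds exactly when
\[
 \int_0^T\!\int_{\pa\Om}g\,\pa_\nu u\dd\sigma\dd t
 =\ell(u):=\langle v_1,u(0)\rangle-\langle v_0,u_t(0)\rangle
 \qquad\text{for all waves }u.
\]
On $\pa\Om$, $|\pa_\nu u|$ is comparable to $|\nabla u|$. By \eqref{eq:obs}
and the Riesz representation theorem, such a $g$ exists, and its least norm is
\[
 \sup_{u\neq0}\frac{|\ell(u)|}{\norm[L^2(\pa\Om\times(0,T))]{\pa_\nu u}}
 \simeq T^{-1/2}\sup_{u\neq0}\frac{|\ell(u)|}{\cE(u)^{1/2}}
 =T^{-1/2}\Big(\norm{P_{\eps,N}v_0}^2
     +\norm{\cL_\eps^{-1/2}P_{\eps,N}v_1}^2\Big)^{1/2}.
\]
Finally, $\norm{\cL_\eps^{-1/2}F}\simeq\norm[H^{-1}(\Om)]{F}$ uniformly in
$\eps$, by \eqref{eq:ellipticity}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR}
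M.~Avellaneda, C.~Bardos, and J.~Rauch,
\emph{Contr\^olabilit\'e exacte, homog\'en\'eisation et localisation d'ondes
dans un milieu non-homog\`ene},
Asymptotic Anal. \textbf{5} (1992), 481--494.

\bibitem{BLR}
C.~Bardos, G.~Lebeau, and J.~Rauch,
\emph{Sharp sufficient conditions for the observation, control, and
stabilization of waves from the boundary},
SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.

\bibitem{BS}
A.~Boutet de Monvel and J.~Sahbani,
\emph{On the spectral properties of discrete Schr\"odinger operators: the
multi-dimensional case},
Rev. Math. Phys. \textbf{11} (1999), 1061--1078.

\bibitem{Castro}
C.~Castro,
\emph{Boundary controllability of the one-dimensional wave equation with
rapidly oscillating density},
Asymptot. Anal. \textbf{20} (1999), 317--350.

\bibitem{CZ}
C.~Castro and E.~Zuazua,
\emph{Low frequency asymptotic analysis of a string with rapidly oscillating
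density},
SIAM J. Appl. Math. \textbf{60} (2000), 1205--1233.

\bibitem{GWW}
J.~Geng, S.~Wang, and W.~Wang,
\emph{Uniform boundary observability for periodic waves, I: up to the
$\eps^{-1}$ eigenvalue scale},
arXiv:2610.33547 (2026).

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, Berlin, 1983.

\bibitem{HZ}
Z.~Huang and J.~Zhuge,
\emph{Uniform boundary observability for periodic wave equations with low
frequency exponent $4/3$},
arXiv:2611.04661 (2026).

\bibitem{IZ}
J.~A. Infante and E.~Zuazua,
\emph{Boundary observability for the space semi-discretizations of the 1-D
wave equation},
M2AN Math. Model. Numer. Anal. \textbf{33} (1999), 407--438.

\bibitem{KLS}
C.~E. Kenig, F.~Lin, and Z.~Shen,
\emph{Estimates of eigenvalues and eigenfunctions in periodic homogenization},
J. Eur. Math. Soc. \textbf{15} (2013), 1901--1925.

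\bibitem{KS1}
C.~E. Kenig and Z.~Shen,
\emph{Homogenization of elliptic boundary value problems in Lipschitz domains},
Math. Ann. \textbf{350} (2011), 867--917.

\bibitem{KS2}
C.~E. Kenig and Z.~Shen,
\emph{Layer potential methods for elliptic homogenization problems},
Comm. Pure Appl. Math. \textbf{64} (2011), 1--44.

\bibitem{Lebeau}
G.~Lebeau,
\emph{The wave equation with oscillating density: observability at low
frequency},
ESAIM Control Optim. Calc. Var. \textbf{5} (2000), 219--258.

\bibitem{LS}
F.~Lin and Z.~Shen,
\emph{Uniform boundary controllability and homogenization of wave equations},
J. Eur. Math. Soc. \textbf{24} (2022), 3031--3053.

\bibitem{LSerr}
F.~Lin and Z.~Shen,
\emph{Erratum to ``Uniform boundary controllability and homogenization of wave
equations''},
J. Eur. Math. Soc. \textbf{24} (2022), 3055--3057.

\bibitem{Lions}
J.-L. Lions,
\emph{Exact controllability, stabilization and perturbations for distributed
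systems},
SIAM Rev. \textbf{30} (1988), 1--68.

\bibitem{Miller}
L.~Miller,
\emph{Resolvent conditions for the control of unitary groups and their
approximations},
J. Spectr. Theory \textbf{2} (2012), 1--55.

\bibitem{Savare}
G.~Savar\'e,
\emph{Regularity results for elliptic equations in Lipschitz domains},
J. Funct. Anal. \textbf{152} (1998), 176--201.

\end{thebibliography}

\end{document}
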